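\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ran}{\operatorname{Ran}}

\begin{document}

\title[Resonance widths of bent fibres]{Resonance widths of bent fibres:\\ radiation loss for variable curvature and torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
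We study the Schr\"odinger operator in $\R^3$ whose potential is a round single-mode channel along a closed analytic curve, dilated by a large factor $R$. This is the scalar model of a bent optical fibre. The guided mode turns into a pair of resonances. For weak guidance we find the asymptotics of their widths as $R\to\infty$, with the exact exponent and prefactor, assuming no symmetry of the curve. For a circle this proves Marcuse's curvature loss formula. In general the exponent is given by the continuation of the curve to complex arc length. We compare it with the customary rule, which integrates Marcuse's formula along the fibre. The true exponent is never larger than the one given by that rule. For every convex plane curve other than the circle it is strictly smaller, so the rule underestimates the loss by an exponentially large factor.
\end{abstract}

\maketitle

\section{Introduction}

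This paper concerns a soft waveguide in $\R^3$ that closes up into a large loop. Take a closed curve $\Gamma$ of length $2\pi$, with curvature $\kappa$ and torsion $\tau$, and dilate it by a factor $R$. Around the dilated curve place an attractive potential $V_R$, with the same round profile $V$ in every normal plane. The operator is $H_R=-\Delta+V_R$. It describes a particle in a quantum wire with penetrable walls. In the scalar approximation it also describes light of a fixed frequency in an optical fibre.

If $-\Delta+V$ has the eigenvalue $-\mu^2$ in $L^2(\R^2)$, a straight fibre carries a wave with longitudinal momentum $\beta$ and energy $k_0^2=\beta^2-\mu^2$. For $\beta>\mu$ this energy is positive, and the wave stays guided only because its momentum is conserved. Bending breaks the conservation law and the wave radiates. For the loop, the rate of loss is the width of a resonance of $H_R$.

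For constant curvature the loss was computed formally by Marcatili \cite{Mct} and Marcuse \cite{Ma1}, and for helices in \cite{Ma2}. Marcuse's formula has the form $CR^{-1/2}\exp(-2\mu^3R/3\beta^2)$. Other formal derivations treat the core as an antenna \cite{Wh,SL} or use matched expansions \cite{KK}. For variable curvature it is customary to apply the constant-curvature formula at each point and to integrate along the guide, see for instance \cite{MKA}. We call this the \emph{local rule}. Formal work on two-dimensional surface waves and cavities \cite{Be,Cr} shows that complex rays govern the radiation from non-circular bends.

Rigorous results are scarcer. There are studies of one-dimensional and separable models \cite{PW,BDM}, and of the bound states of bent soft guides \cite{Ex}. Without symmetry, quasimodes give upper bounds on widths \cite{TZ}. In related analytic problems such bounds are exponentially small, with a rate that is not shown to be sharp \cite{Vo,DEM}. Sharp rates are known when the wave crosses a barrier in position space, as for shape resonances \cite{HS} or Helmholtz resonators \cite{DGM}. Here $V_R\le0$ and the energy is positive, so there is no such barrier. A centrifugal one appears only if the variables separate. We know of no result that gives even the exponential rate for a non-circular loop.

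Three questions therefore remain.
\begin{itemize}
\item Does Marcuse's formula give the width of an actual resonance?
\item What replaces it when the curvature varies and the curve has torsion?
\item Is the local rule correct?
\end{itemize}
We answer them for single-mode fibres along analytic curves with $\kappa>0$ that do not meet their tangent lines a second time. We assume weak guidance: the ratio $\mu/\beta$ is fixed and below a constant depending only on $\Gamma$. Theorem \ref{T1} gives the width up to a factor $1+o(1)$. Theorem \ref{T2} shows that the local rule has the wrong exponent in general.

We write the Birman--Schwinger operator of $H_R$ in Fourier series along the loop. A deformation of contours shows that its matrix decays exponentially off the diagonal, except among the frequencies that can radiate. The rate of decay depends only on $\Gamma$. A Schur complement \cite{SZ} then reduces the problem to a $2\times2$ matrix, whose singular points are counted by Rouch\'e's theorem. We take this complement in a space with an exponential weight in the frequency, as is done for tunnelling in phase space \cite{Mar}. The weight controls the resonant state at complex values of the arc length, which is what is needed to justify the antenna method of \cite{Wh}.

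Section \ref{S2} describes the model and Section \ref{S3} states the results. The reduction is carried out in Section \ref{S4}. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S5} and \ref{S6}. Section \ref{S7} treats particular geometries and lists what is left open. Two Taylor expansions are collected in the Appendix.

\section{The bent fibre and the Hamiltonian}\label{S2}

Let $\T=\R/2\pi\Z$. Let $\gamma:\T\to\R^3$ be a real-analytic embedding with unit speed and image $\Gamma$. We assume:
\begin{equation}\tag{G}
\text{$\kappa>0$, and no tangent line of $\Gamma$ meets $\Gamma$ at a second point.}
\end{equation}
This holds for convex plane curves with $\kappa>0$ and for all curves lying on a sphere. The Frenet frame $\mathbf t,\mathbf n,\mathbf b$ is analytic, and we set $E(s)y=y_1\mathbf n(s)+y_2\mathbf b(s)$ for $y\in\R^2$. These objects extend holomorphically to a strip around the real axis. The dot product is extended bilinearly to $\C^3$.

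Let $r(s,t)=|\gamma(s+t)-\gamma(s)|$ and $d=d(t)=\dist(t,2\pi\Z)$. Near either end of $[0,2\pi]$ there is a convergent expansion
\begin{equation}\label{chord}
r(s,t)=d-\tfrac1{24}\kappa(s)^2d^3+O(d^4).
\end{equation}
The derivative $\partial_tr$ is the cosine of the angle between the chord and the tangent at $s+t$. So (G), \eqref{chord} and compactness give
\begin{equation}\label{angle}
1-|\partial_tr(s,t)|\ge c\,d(t)^2,\qquad 0<t<2\pi .
\end{equation}

\subsection{The transverse operator}
Let $V\le 0$ be a bounded radial function on $\R^2$, not zero, and supported in the closed unit disc $\DD$. We assume that the fibre is strictly single-mode:
\begin{equation}\tag{V}
\text{for some $g_0>1$, the operator $-\Delta+g_0V$ has only one negative eigenvalue.}
\end{equation}
A nonzero attractive potential in the plane always binds \cite{Si}. Hence $-\Delta+V$ has exactly one negative eigenvalue $-\mu^2$. Let $\varphi>0$ be its normalized eigenfunction, which is radial. Since $\varphi=(-\Delta+\mu^2)^{-1}|V|\varphi$,
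\begin{equation}\label{cV}
\varphi(y)=c_VK_0(\mu|y|)\quad\text{for }|y|\ge1,\qquad
c_V=\frac1{2\pi}\int|V(y)|\varphi(y)I_0(\mu|y|)\,dy>0,
\end{equation}
where $I_0$ and $K_0$ are the modified Bessel functions. Set
$$
W=|V|^{1/2},\qquad m=\|W\varphi\|^2,\qquad\psi=m^{-1/2}W\varphi,\qquad B(\lambda)=W(-\Delta-\lambda)^{-1}W .
$$
The kernel of $1-B(-\mu^2)$ in $L^2(\DD)$ is $\C\psi$, and
\begin{equation}\label{Bprime}
\langle\psi,B'(-\mu^2)\psi\rangle=\|(-\Delta+\mu^2)^{-1}W\psi\|^2=1/m .
\end{equation}
Inner products are linear in the second factor.

\begin{lemma}\label{Ltrans}
(a) On every half-plane $\Re\lambda\le-c<0$,
$$(1-B(\lambda))^{-1}=-\frac{m}{\lambda+\mu^2}|\psi\rangle\langle\psi|+O(1).$$
(b) Let $0<\mu'<\mu$. Then $(1-B(\lambda))^{-1}$ is bounded on bounded subsets of $\{\Im\lambda>0,\ \Re\lambda\ge-\mu'^2\}$. Moreover $\langle W|(1-B(\lambda))^{-1}\to0$ in norm as $\lambda\to0$ in this set.
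\end{lemma}

\begin{proof}
Part (a) follows from $(1-B(\lambda))^{-1}=1+W(-\Delta+V-\lambda)^{-1}W$.

For (b), note that $B$ extends continuously to $\{\Im\lambda\ge0\}\setminus\{0\}$, with compact values. There $1-B(\lambda)$ is invertible unless $\lambda=-\mu^2$. For $\lambda>0$ this is Rellich's uniqueness theorem together with unique continuation. It remains to consider $\lambda\to0$, where
$$B(\lambda)=-\tfrac1{4\pi}\log(-\lambda)\,|W\rangle\langle W|+B_0+o(1)$$
with $B_0$ self-adjoint, see \cite{Si}.

Suppose that $\langle f,B_0f\rangle>1/g_0$ for a unit vector $f\perp W$. Then $B(\lambda)>1/g_0$ on the span of $f$ and $W$ for small $\lambda<0$. By the Birman--Schwinger principle this contradicts (V). Hence the compression of $1-B_0$ to $W^\perp$ is invertible. In the decomposition $\C W\oplus W^\perp$, the first diagonal entry of $1-B(\lambda)$ tends to infinity, and the other entries converge. So the inverse converges, and its limit has range $W^\perp$.
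\end{proof}

\subsection{The Hamiltonian and its resonances}
Set $h=1/R$. For large $R$, the map $X(s,y)=R\gamma(s)+E(s)y$ is a diffeomorphism from $\T\times\DD$ onto the unit neighbourhood of $R\Gamma$. Its Jacobian is $RJ$, where $J(s,y)=1-h\kappa(s)y_1$. Define $V_R(X(s,y))=V(y)$, put $V_R=0$ elsewhere, and let
$$H_R=-\Delta+V_R\quad\text{in }L^2(\R^3).$$
The resonances are the poles of the continuation of $(H_R-k^2)^{-1}:L^2_{\rm comp}\to L^2_{\rm loc}$ from $\Im k>0$ to $\C$. The nonzero ones are the points where
$$A(k)=1-K(k),\qquad K(k)=|V_R|^{1/2}(-\Delta-k^2)^{-1}|V_R|^{1/2},$$
is not invertible. We count them with their multiplicity as characteristic values of the entire Fredholm family $A$, see \cite[Chapter 3 and Appendix C]{DZ}.

After the unitary map $f\mapsto(RJ)^{1/2}f\circ X$, the operator $K$ acts in $L^2(\T;L^2(\DD))$ by
\begin{equation}\label{K}
(Kf)(s,y)=\int_\T\int_\DD W(y)W(y')\,j\,\frac{e^{ik\rho}}{4\pi\rho}\,f(s+t,y')\,dy'\,R\,dt .
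\end{equation}
Here $\rho=|X(s+t,y')-X(s,y)|$ and $j=(J(s,y)J(s+t,y'))^{1/2}$.

Let $e_p(s)=(2\pi)^{-1/2}e^{ips}$ and $\xi_p=hp$ for $p\in\Z$. We write $K_{p'p}$ for the blocks of $K$ in this basis; they are operators in $L^2(\DD)$. The kernel of $K$ is symmetric, so
\begin{equation}\label{sym}
(K_{p'p})^{T}=K_{-p,-p'} .
\end{equation}
We shall compare $K$ with its analogue for the straight fibre. For $\Im k>0$ and $\xi\in\R$, the kernel of $B(k^2-\xi^2)$ is
\begin{equation}\label{straight}
W(y)W(y')\int_\R\frac{e^{ik\rho_0+i\xi z}}{4\pi\rho_0}\,dz,\qquad\rho_0=(z^2+|y-y'|^2)^{1/2}.
\end{equation}

\section{Main results}\label{S3}

Fix a longitudinal momentum $\beta>\mu$. Define $k_0>0$ and $\eta>0$ by
$$k_0^2=\beta^2-\mu^2,\qquad \beta=k_0\cosh\eta,\qquad\mu=k_0\sinh\eta .$$
Weak guidance means that $\eta$ is small. We take $R=n/\beta$ with $n$ a large integer, so that the loop holds $n$ wavelengths.

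The geometry enters through the function
\begin{equation}\label{ell}
\ell(\sigma,v)=|\Im\gamma(\sigma+iv)|=v+\tfrac16\kappa(\sigma)^2v^3+O(v^5),\qquad\sigma\in\T,\ v>0 .
\end{equation}
Fix $v_0>0$ such that $\ell$ is analytic and $\partial_v^2\ell>0$ for $0<v\le v_0$. For small $\eta$, the equation $k_0\partial_v\ell=\beta$ has a unique solution $v(\sigma)\in(0,v_0)$. It is analytic in $\sigma$, and $v(\sigma)=\eta/\kappa(\sigma)+O(\eta^3)$. We define the action
\begin{equation}\label{S}
S(\sigma)=\max_{0\le v\le v_0}\big(\beta v-k_0\ell(\sigma,v)\big)=\beta v(\sigma)-k_0\ell(\sigma,v(\sigma)),\qquad S_*=\min_\T S .
\end{equation}
By \eqref{ell}, $S(\sigma)=k_0\big(\eta^3/3\kappa(\sigma)+O(\eta^5)\big)$.

\begin{theorem}\label{T1}
Assume {\rm (G)}. There is $\eta_0>0$, depending only on $\Gamma$, with the following property. Let $V$ satisfy {\rm (V)}, let $0<\eta\le\eta_0$, and let $R=n/\beta$. For all large $n$, the operator $H_R$ has exactly two resonances, counted with multiplicity, in the disc $|k-k_0|<1/(2R)$. As $n\to\infty$, each of them satisfies $k=k_0+O(R^{-2})$ and
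\begin{equation}\label{main}
\Im k=-\frac{\sqrt\pi\,c_V^2+o(1)}{8\,k_0^{3/2}\sqrt R}\int_0^{2\pi}\frac{e^{-2RS(\sigma)}}{\ell\,\sqrt{\partial_v^2\ell}}\,d\sigma .
\end{equation}
Here $\ell$ and $\partial_v^2\ell$ are evaluated at $(\sigma,v(\sigma))$. In particular, $R^{-1}\log|\Im k|\to-2S_*$.
\end{theorem}

\begin{remark}
The two resonances correspond to the two directions of travel. No assumption is made on the set where $S$ attains its minimum. The parameter $\eta$ stays fixed as $R\to\infty$.
\end{remark}

On a circle of curvature $\kappa$ one has $\ell=\sinh(\kappa v)/\kappa$ and $S=(\beta\eta-\mu)/\kappa$. The local rule uses this value at each point. It therefore predicts the rate $-2S_{\rm loc}$, where
$$S_{\rm loc}=\frac{\beta\eta-\mu}{\kappa_{\max}},\qquad\kappa_{\max}=\max_\T\kappa .$$
The second theorem compares the two rates.

\begin{theorem}\label{T2}
Assume {\rm (G)} and $0<\eta\le\eta_0$.
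\begin{itemize}
\item[(i)] $S_*\le S_{\rm loc}$.
\item[(ii)] If $\Gamma$ is a plane curve and not a circle, then $S_*<S_{\rm loc}$.
\item[(iii)] As $\eta\to0$, uniformly in $\sigma$,
\begin{equation}\label{Sexp}
S(\sigma)=\frac{\beta\eta-\mu}{\kappa}-k_0\,\frac{2\kappa^2\tau^2-\kappa'^2-3\kappa\kappa''}{90\,\kappa^5}\,\eta^5+O(k_0\eta^7).
\end{equation}
Hence $S_*<S_{\rm loc}$ for small $\eta$ if $(\tau,\kappa'')\ne(0,0)$ at some point of maximal curvature.
\end{itemize}
\end{theorem}

\section{Reduction to a two-by-two matrix}\label{S4}

In this section $\beta>\mu$ is arbitrary, $R$ is large, and all estimates are uniform in $|k-k_0|\le h/2$. Constants may depend on $\Gamma$, $V$ and $\beta$ unless we say otherwise. Put $\delta=(\beta-k_0)/2$. We divide the frequencies into an evanescent set and a set that contains the radiating ones:
$$\cE=\{p\in\Z:|\xi_p|\ge k_0+\delta\},\qquad\cR=\Z\setminus\cE .$$
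Note that $\pm n\in\cE$. Let $P_\cR$ be the projection onto the frequencies in $\cR$. With $\varepsilon=h^{2/3}$, define a block-diagonal operator $D$ by
$$D_p=1-B(k^2-\xi_p^2)\quad(p\in\cE),\qquad D_p=1-B\big((k+i\varepsilon)^2-\xi_p^2\big)\quad(p\in\cR),$$
and write $A=D-N$.

We begin with a geometric lemma. It matters for Theorem \ref{T1} that its constants do not depend on $\eta$.

\begin{lemma}\label{Lcontour}
There are $\theta,w>0$, depending only on $\Gamma$, with the following properties. The function $r$ extends holomorphically from $\R\times[0,2\pi]$ to a neighbourhood of the set
\begin{equation}\label{region}
|\Im s|\le w,\qquad 0\le\Re t\le2\pi,\qquad|\Im t|\le\theta\,d(\Re t).
\end{equation}
On this set $|\arg r|\le\pi/8$ and $|r|\asymp d(\Re t)$. Moreover,
\begin{equation}\label{positive}
\Im\big(r(s,t)\pm t\big)\ge0\qquad\text{for }|\Im s|\le w,\quad t=x\pm i\theta d(x),\quad0\le x\le2\pi .
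\end{equation}
\end{lemma}

\begin{proof}
By \eqref{chord}, $r=t(2\pi-t)r_1$, with $r_1$ analytic and positive on $\R\times[0,2\pi]$. This gives the first assertions when $\theta$ and $w$ are small. The same expansion gives $\partial_sr=O(d^3)$ and $\partial_t^2r=O(d)$ on \eqref{region}. By Taylor's formula and \eqref{angle},
$$\Im(r\pm t)=\theta d\,\big(1\pm\partial_tr(\Re s,x)\big)+O\big((\theta^2+w)d^3\big)\ge(c\theta-C\theta^2-Cw)\,d^3 .$$
Choose first $\theta$ and then $w$ small enough.
\end{proof}

We also take $\theta$ and $w$ so small that the Frenet frame and $\kappa$ are holomorphic at $s$ and $s+t$ on \eqref{region}.

\begin{proposition}\label{Pev}
If $p\in\cE$ or $p'\in\cE$, then
$$\|N_{p'p}\|\le Ch\,e^{-w|p-p'|},\qquad|\langle\psi,N_{p'p}\psi\rangle|\le Ch^2e^{-w|p-p'|}.$$
\end{proposition}

\begin{proof}
By \eqref{sym}, and since $\psi$ is real, we may assume that $p\in\cE$. We take $\xi=\xi_p>0$; for $\xi<0$ one uses the lower contour in \eqref{positive}. The block $K_{p'p}$ is the Fourier coefficient of index $p'-p$ of the operator-valued function $q(s)$ with kernel
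$$W(y)W(y')\int_0^{2\pi}j\,\frac{e^{ik\rho+ipt}}{4\pi\rho}\,R\,dt .$$
It suffices to show that $q$ extends holomorphically to $|\Im s|\le w$, and that there
\begin{equation}\label{qexp}
q(s)=B(k^2-\xi^2)+h\,q_1(s)+O(h^2),\qquad\|q_1(s)\|\le C,\qquad\langle\psi,q_1(s)\psi\rangle=0,
\end{equation}
uniformly in $p$.

Let $y\neq y'$ and $\rho_1=(R^2r^2+|y-y'|^2)^{1/2}$. On \eqref{region} we have $|\arg\rho_1|\le\pi/8$ and $|\rho_1|\asymp Rd+|y-y'|$. By \eqref{A1} in the Appendix, $\rho$ extends holomorphically to that region, with
\begin{equation}\label{rho}
\rho=\rho_1(1+O(h))=Rr+O(1).
\end{equation}
We may therefore move the integration to the contour $t=x+i\theta d(x)$. On it, \eqref{positive} gives
$$\Im(k_0r+\xi t)=k_0\Im(r+t)+(\xi-k_0)\theta d\ge\delta\theta d .$$
As $k=k_0+O(h)$ and $\rho=O(R)$, we obtain $|e^{ik\rho+ipt}|\le Ce^{-\delta\theta Rd}$ for $|\Im s|\le w$. The deformed integral is the required extension.

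Translate the half of the contour with $x>\pi$ by $-2\pi$, and set $z=Rt$. Then $z$ runs over a part of the wedge $\{x+i\theta|x|:x\in\R\}$. The region $|z|\ge h^{-1/4}$ contributes $O(h^\infty)$. On the rest we insert the expansion \eqref{A3}:
$$j\,\frac{e^{ik\rho}}{\rho}=\frac{e^{ik\rho_0}}{\rho_0}\Big(1+h\,m_1+O\big(h^2(1+|z|)^3\big)\Big).$$
Here $m_1=O(1+|z|)$, and $m_1$ is odd under $(y_1,y_1')\mapsto(-y_1,-y_1')$.

On the whole wedge $|e^{ik\rho_0+i\xi z}|\le Ce^{-c|z|}$. The integral of the first term over the wedge gives the kernel of $B(k^2-\xi^2)$. This follows from \eqref{straight} by Cauchy's theorem when $\Im k>0$, and in general by continuation in $k$. The other two terms give kernels bounded by $h$ and $h^2$ times $C(1+|\log|y-y'||)$, which is square integrable. Finally, $\psi$ is radial and $m_1$ is odd, so $\langle\psi,q_1\psi\rangle=0$. This proves \eqref{qexp}.
\end{proof}

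Near the frequencies $|\xi_p|=k_0$ the operator $N$ need not be small. The logarithmic singularity of $B$ at $0$ compensates for this.

\begin{proposition}\label{Prad}
We have $\|D^{-1}P_\cR\|\le C$, and $\|ND^{-1}P_\cR\|\to0$ as $R\to\infty$. Here $D^{-1}$ denotes the inverse of $D$ on $\Ran P_\cR$.
\end{proposition}

\begin{proof}
The first bound is Lemma \ref{Ltrans}(b), because $(k_0+\delta)^2-k_0^2<\mu^2$.

Let $K^\varepsilon$ be the block-diagonal operator with blocks $B((k+i\varepsilon)^2-\xi_p^2)$, $p\in\Z$. Then $NP_\cR=(K-K^\varepsilon)P_\cR$. Write $F(\rho)=e^{ik\rho}/4\pi\rho$. By \eqref{straight}, $K^\varepsilon$ has the form \eqref{K}, with $t\in\R$ and with $jF(\rho)$ replaced by $e^{-\varepsilon\rho_0}F(\rho_0)$, where $z=Rt$. In $K$ we take $|t|\le\pi$.

Fix $M\ge1$ and $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. We use $\chi_M(t)=\chi(t/Mh^{1/3})$ to cut both kernels into a near part and a far part.

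\emph{The far parts.} By Schur's test, the far part of $K^\varepsilon$ has norm $O(e^{-M/2})$. For $K$, it is enough to bound the operator in $L^2(\T)$ obtained by fixing $y$ and $y'$, uniformly in these variables. By \eqref{A1}, its kernel is
$$(1-\chi_M(t))\,|t|^{-1}e^{ik_0Rr(s,t)}\,b(s,t),\qquad|\partial_s^{i}\partial_t^{l}b|\le C_{il}|t|^{-l}.$$

We use H\"ormander's estimate \cite{Ho}. If $\Phi$ is real and $|\partial_a\partial_{a'}\Phi|\ge c$ on the support of $u\in C_c^\infty(\R^2)$, then the kernel $e^{i\nu\Phi}u$ defines an operator of norm at most $C\nu^{-1/2}$. The constant depends only on $c$, the size of the support, and finitely many derivatives of $\Phi$ and $u$.

Consider a dyadic piece $\pm t\asymp\lambda$, with $Mh^{1/3}\lesssim\lambda\le\lambda_0$ and $\lambda_0$ small. Cut it into boundedly overlapping squares of side $O(\lambda)$ in the variables $(s,s')=(s,s+t)$, and rescale each square to unit size. The factor $e^{ik_0R|t|}$ is a product of unimodular functions of $s$ and of $s'$, so it can be dropped. By \eqref{chord} and $\kappa>0$, the remaining phase is $k_0R\lambda^3\Phi$ with $\Phi$ as above. The piece thus has norm $O((R\lambda^3)^{-1/2})$, and these norms add up to $O(M^{-3/2})$.

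There remains the piece $|t|\gtrsim\lambda_0$. The function $\partial_s\partial_{s'}|\gamma(s')-\gamma(s)|$ is analytic on the connected set $s\ne s'$, and it is not identically zero. Its zero set therefore has measure zero. A small neighbourhood of this set contributes a small Hilbert--Schmidt norm. The rest is $O(R^{-1/2})$ by H\"ormander's estimate. Altogether, the far parts have norm $O(M^{-3/2})+o(1)$.

\emph{The near parts.} Here $|z|\le2Mh^{-2/3}$. By \eqref{rho}, $jF(\rho)-F(\rho_1)=O(h+h/\rho_1)$. The integral of this bound over $z$ tends to $0$ in $L^2(\DD\times\DD)$. So we may replace the difference of the two kernels by $G(|y-y'|^2)$, where
$$G(a)=F\big(\sqrt{R^2r^2+a}\big)-e^{-\varepsilon\sqrt{z^2+a}}F\big(\sqrt{z^2+a}\big),\qquad0\le a\le4 .$$
For $|z|\le h^{-1/3}$ we have $G(a)=O(\varepsilon)$, since $R^2r^2=z^2(1+O(t^2))$. For $|z|\ge h^{-1/3}$ we have $G(a)-G(0)=O(z^{-2})$. Replacing $G(a)$ by $G(0)$ therefore costs $O(h^{1/3})$ in norm.

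Up to $o(1)$, the near part of $K-K^\varepsilon$ is thus $Z\otimes|W\rangle\langle W|$, where $Z$ acts in $L^2(\T)$ with kernel
$$\chi_M(t)\,\frac{e^{ikR|t|}}{4\pi|t|}\Big(\frac{|t|}{r}\,e^{ikR(r-|t|)}-e^{-h^{-1/3}|t|}\Big)=e^{ik_0R|t|}\,h^{-1/3}\zeta_\pm\big(s,h^{-1/3}|t|\big),\qquad\pm t>0 .$$
For fixed $M$, the functions $\zeta_\pm$ are supported in $\T\times[0,2M]$ and are bounded with all derivatives, by \eqref{chord}. Write $Ze_p=\mathsf z(s,p)e_p$. One integration by parts gives
$$|\partial_s^l\mathsf z(s,p)|\le C_M\big(1+h^{-2/3}\big||\xi_p|-k_0\big|\big)^{-1},\qquad l\le2 .$$
Expand $\mathsf z$ in a Fourier series in $s$. It follows that $\|Z\|\le C_M$, and that $Z$ has norm at most $C_Mh^{1/3}$ on the frequencies with $||\xi_p|-k_0|\ge h^{1/3}$. On the other frequencies $(k+i\varepsilon)^2-\xi_p^2\to0$, so that $\langle W|D_p^{-1}\to0$ by Lemma \ref{Ltrans}(b). Hence $(Z\otimes|W\rangle\langle W|)D^{-1}P_\cR\to0$.

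We have shown that $\limsup\|ND^{-1}P_\cR\|\le CM^{-3/2}$ for every $M$.
\end{proof}

Let $u_\pm=e_{\pm n}\psi$. Let $\Pi$ be the orthogonal projection onto the span of $u_+$ and $u_-$, and put $\Pi^\perp=1-\Pi$. A superscript $\perp$ on an operator denotes its compression to $\Ran\Pi^\perp$. We use the weights
$$g_\pm(p)=\tfrac w2\min(|p\mp n|,\delta R),$$
acting as Fourier multipliers. Both are constant on $\cR$.

\begin{proposition}\label{Pred}
For large $R$, the operator $A^\perp$ is invertible. Set
$$f_\pm=u_\pm-(A^\perp)^{-1}\Pi^\perp Au_\pm,\qquad\mathsf E_{ab}(k)=\langle u_a,Af_b\rangle,\quad a,b\in\{+,-\}.$$
The resonances in $|k-k_0|<h/2$ are the zeros of $\det\mathsf E$, with their multiplicities. Moreover,
\begin{gather}
\|e^{g_\pm}(f_\pm-u_\pm)\|=O(h^{1/2}),\label{weight}\\
\mathsf E_{++}=\mathsf E_{--}=-\frac{k^2-k_0^2}{m}+O(h^2),\qquad\mathsf E_{\pm\mp}=O(e^{-w\delta R/2}).\label{matrix}
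\end{gather}
\end{proposition}

\begin{proof}
Let $\Lambda$ be multiplication by $\sqrt R$ on the closed span of $\{e_p\psi:p\in\cE\}$, and the identity on its orthogonal complement.

For $p\in\cE\setminus\{\pm n\}$ we have
$$|k^2-\xi_p^2+\mu^2|\ge|\xi_p^2-\beta^2|-|k^2-k_0^2|\ge\beta h/2 .$$
So Lemma \ref{Ltrans}(a) shows that $\Lambda^{-1}D_p^{-1}\Lambda^{-1}$ is uniformly bounded. For $p=\pm n$ we have $D_p=1-B(-\mu^2)+O(h)$, whose compression to $\psi^\perp$ has a bounded inverse. Together with Proposition \ref{Prad}, this gives $\|(\Lambda D^\perp\Lambda)^{-1}\|\le C$.

Let $g$ be $0$, $g_+$ or $g_-$, and write $N=N'+P_\cR NP_\cR$. By Proposition \ref{Pev}, the blocks of $e^g\Lambda N'\Lambda e^{-g}$ are bounded by
$$C\big(Rh^2+\sqrt R\,h\big)e^{-w|p-p'|/2}.$$
This operator therefore has norm $O(h^{1/2})$. The term $P_\cR NP_\cR$ is not changed by $\Lambda$ or by the conjugation with $e^g$, and Proposition \ref{Prad} applies to it. Since $e^g$ commutes with $D$, we get $e^g\Lambda A^\perp\Lambda e^{-g}=(1+o(1))\Lambda D^\perp\Lambda$. Thus $A^\perp$ is invertible, and
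\begin{equation}\label{inverse}
\|e^g\Lambda^{-1}(A^\perp)^{-1}\Lambda^{-1}e^{-g}\|\le C .
\end{equation}

The matrix $\mathsf E$ is the Schur complement of $A^\perp$. So $A$ equals $\mathsf E\oplus A^\perp$ up to invertible holomorphic factors, which proves the statement about resonances.

We have $D_{\pm n}\psi=O(h)$. With Proposition \ref{Pev}, this gives
$$\|e^{g_\pm}\Lambda\Pi^\perp Au_\pm\|+\|\Lambda\Pi^\perp A^*u_\pm\|=O(h).$$
Now \eqref{inverse} and $\|\Lambda\|=\sqrt R$ imply \eqref{weight}. They also imply
$$\mathsf E_{++}=\langle u_+,Au_+\rangle+O(h^2)=\langle\psi,D_n\psi\rangle+O(h^2),$$
and the formula for $\mathsf E_{++}$ follows from \eqref{Bprime}. Since $A^T=A$ and $\overline{u_+}=u_-$, we have $\mathsf E_{--}=\mathsf E_{++}$. Finally, Proposition \ref{Pev} gives $\|e^{-g_\pm}A^*u_\mp\|\le Ce^{-w\delta R/2}$. With \eqref{weight}, this bounds the off-diagonal entries.
\end{proof}

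\section{Proof of Theorem \ref{T1}}\label{S5}

For real $k>0$, define the radiated power $\cP(f)=\Im\langle f,K(k)f\rangle$. Its kernel is that of \eqref{K}, with $\sin(k\rho)$ in place of $e^{ik\rho}$. The imaginary part of the free resolvent is nonnegative, and $|\sin(k\rho)/\rho|\le k$. Hence $\sqrt{\cP}$ is a seminorm, and $\cP(f)\le CR\|f\|^2$.

Let $\mathcal I$ denote the integral in \eqref{main}. Since $S$ is smooth,
\begin{equation}\label{Ilower}
\mathcal I\ge c\,h^{1/2}e^{-2RS_*}.
\end{equation}
We have $v(\sigma)\asymp\eta$, $S\asymp k_0\eta^3$ and $\delta\asymp k_0\eta^2$, with constants depending only on $\Gamma$. We can therefore choose $\eta_0$ so that
\begin{equation}\label{eta0}
v_1:=\max_\T v<w/4,\qquad2\max_\T S<w\delta/2 .
\end{equation}
The next lemma decreases $\eta_0$ once more, again in terms of $\Gamma$ alone.

\begin{lemma}\label{Lpower}
Let $k=k_0+O(h^2)$ be real. Let $a$ be a $2\pi$-periodic entire function with values in $L^2(\DD)$, and suppose that $\|a(s)-\psi\|=O(h^{1/2})$ for $|\Im s|\le w/4$. Then
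$$\cP(e_na)=\frac{\sqrt\pi\,c_V^2+o(1)}{4m\sqrt{k_0R}}\;\mathcal I .$$
\end{lemma}

\begin{proof}
Put $b(s,y)=W(y)J(s,y)^{1/2}a(s,y)$ and $b^*(s,y)=\overline{b(\bar s,y)}$. Then
$$\cP(e_na)=\frac R{2\pi}\iint_{\T^2}e^{in(s-s')}\iint_{\DD^2}b(s,y)\,b^*(s',y')\,\frac{\sin k\rho}{4\pi\rho}\,dy\,dy'\,ds\,ds',$$
where $\rho^2=(X(s,y)-X(s',y'))^2$. The integrand is holomorphic in $(s,s')$, because $\sin(k\rho)/\rho$ is an entire function of $\rho^2$.

Shift $s$ by $iv_1$ and $s'$ by $-iv_1$. Then write $s=\sigma+z/2$ and $s'=\sigma-z/2$, with $\sigma\in\T$ and with $z$ running from $-\pi+2iv_1$ to $\pi+2iv_1$. For each $\sigma$, deform this path into the segment $z=t+2iv(\sigma)$, $|t|\le\pi$, joined to the end points by two vertical segments.

Let
$$\varrho(\sigma,z)=\big((\gamma(\sigma+z/2)-\gamma(\sigma-z/2))^2\big)^{1/2}=z-\tfrac1{24}\kappa(\sigma)^2z^3+O(z^5).$$
This branch is odd in $z$, real on $[-\pi,\pi]$, and holomorphic near that interval. It satisfies $\varrho(\sigma,2iv)=2i\ell(\sigma,v)$. It does not vanish on our path, so there we can take
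\begin{equation}\label{rhofar}
\rho=R\varrho+\omega\cdot\big(E(s)y-E(s')y'\big)+O(h),\qquad\omega=\frac{\gamma(s)-\gamma(s')}{\varrho}.
\end{equation}
Fix $t_0>0$, depending only on $\Gamma$, such that $\partial_z\varrho\ge1/2$ and $\partial_z^3\varrho\le-c<0$ on $[-t_0,t_0]$.

\emph{The part $|t|\ge t_0$.} Here $z=t+2iv$ with $v\asymp\eta$; this includes the vertical segments. For real $t$, the number $\partial_z\varrho(\sigma,t)$ is the mean of the cosines of the angles between the chord and its two end tangents. By (G), $|\partial_z\varrho(\sigma,t)|\le1-c_0$ for $t_0\le|t|\le\pi$. For small $\eta$ it follows that $|\Im\varrho|\le2v(1-c_0/2)$. The integrand is then bounded by
$$C\exp\big(-2R\beta v+Rk_0|\Im\varrho|\big)\le Ce^{-c_0k_0vR}.$$
Since $v\asymp\eta$ and $S\asymp k_0\eta^3$, this is negligible against \eqref{Ilower} when $\eta_0$ is small.

\emph{The part $|t|\le t_0$.} Here $v=v(\sigma)$ and $\Im\varrho>0$, so $\sin k\rho=\frac i2e^{-ik\rho}(1+O(e^{-cR}))$. By \eqref{rhofar}, the contribution of this part is
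\begin{equation}\label{near}
\frac1{2\pi}\int_\T\int_{-t_0}^{t_0}e^{R\Psi}\,\frac{i}{8\pi\varrho}\,\big(\mathcal M(\sigma,t)+O(h^{1/2})\big)\,dt\,d\sigma,\qquad\Psi=i\beta z-ik_0\varrho,
\end{equation}
where
$$\mathcal M=\iint_{\DD^2}(W\psi)(y)\,(W\psi)(y')\,e^{-ik_0\omega\cdot(E(s)y-E(s')y')}\,dy\,dy' .$$
Differentiating $\varrho(\sigma,2iv)=2i\ell(\sigma,v)$, we find at $t=0$
$$\Psi=-2S(\sigma),\qquad\partial_t\Psi=i(\beta-k_0\partial_v\ell)=0,\qquad\partial_t^2\Psi=-\tfrac12k_0\partial_v^2\ell .$$
Moreover, for small $\eta$ and $|t|\le t_0$,
$$\partial_t^2\Re\Psi=k_0\Im\partial_z^2\varrho=2k_0v\big(\partial_z^3\varrho(\sigma,t)+O(v^2)\big)<0 .$$
Hence $\Re\Psi\le-2S(\sigma)-ct^2$. Laplace's method applies in $t$, uniformly in $\sigma$, and \eqref{near} equals
\begin{equation}\label{laplace}
\frac1{2\pi}\int_\T\frac1{16\pi\ell}\Big(\frac{4\pi}{Rk_0\partial_v^2\ell}\Big)^{1/2}\big(\mathcal M(\sigma,0)+O(h^{1/2})\big)e^{-2RS(\sigma)}\,d\sigma .
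\end{equation}

\emph{The amplitude.} At $t=0$ we have $s'=\bar s$, and $\omega=\Im\gamma(s)/\ell$ is a real unit vector. Since $W\psi$ is radial,
$$\mathcal M(\sigma,0)=\Big|\int(W\psi)(y)\,I_0(\nu|y|)\,dy\Big|^2,\qquad\nu^2=k_0^2\big((\omega\cdot\mathbf t(s))^2-1\big).$$
The Cauchy--Riemann equations give $\omega\cdot\mathbf t(s)=\partial_v\ell+i\partial_\sigma\ell$. Also $S'=-k_0\partial_\sigma\ell$. Thus $\nu^2=(\beta-iS'(\sigma))^2-k_0^2$, which equals $\mu^2$ where $S'(\sigma)=0$. At such points, \eqref{cV} gives $\mathcal M(\sigma,0)=4\pi^2c_V^2/m$.

The measure $e^{-2RS}d\sigma$, once normalized, concentrates on the set of minima of $S$. So we may replace $\mathcal M(\sigma,0)$ by this constant in \eqref{laplace}, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Write $\mathsf e=\mathsf E_{++}$. By \eqref{matrix}, $|\mathsf e|\ge ch$ on the circle $|k-k_0|=h/2$. Rouch\'e's theorem shows that $\mathsf e$ has exactly one zero $k_*$ in the disc, and that $\det\mathsf E=\mathsf e^2-\mathsf E_{+-}\mathsf E_{-+}$ has exactly two. By \eqref{matrix} again, $k_*=k_0+O(h^2)$. The minimum modulus principle gives $|\mathsf e(k)|\ge c|k-k_*|$ in the disc. Hence both resonances satisfy
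\begin{equation}\label{split}
k=k_*+O(e^{-w\delta R/2}).
\end{equation}

It remains to compute $\Im k_*$. Let $k_1=\Re k_*$. By Cauchy's estimate, $\mathsf e'=-2k_0/m+O(h)$ for $|k-k_0|\le h/4$. Integrating from $k_*$ to $k_1$, we obtain
$$\Im\mathsf e(k_1)=\big(2k_0/m+O(h)\big)\Im k_* .$$
On the other hand, $Af_+\in\Ran\Pi$ and $\Pi f_+=u_+$. So $\mathsf e=\langle f_+,Af_+\rangle$, and $\Im\mathsf e(k_1)=-\cP(f_+)$, with $\cP$ and $f_+$ taken at $k=k_1$. Thus
\begin{equation}\label{flux}
\Im k_*=-\frac{m}{2k_0}\,\cP(f_+)\,(1+O(h)).
\end{equation}

Let $e_na$ be the part of $f_+$ with frequencies $|p-n|\le\delta R$. By \eqref{weight} and the Cauchy--Schwarz inequality, $a$ satisfies the hypothesis of Lemma \ref{Lpower}. By \eqref{weight} also, $\|f_+-e_na\|\le Ce^{-w\delta R/2}$. Therefore
$$\big|\cP(f_+)^{1/2}-\cP(e_na)^{1/2}\big|\le C\sqrt R\,e^{-w\delta R/2}.$$
By \eqref{Ilower} and \eqref{eta0}, this error and the one in \eqref{split} are negligible. Inserting Lemma \ref{Lpower} into \eqref{flux} gives \eqref{main}.
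\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S6}

Put $b=\cosh\eta$, and define
$$\Sigma(\sigma,b)=\max_v\big(bv-\ell(\sigma,v)\big)=S(\sigma)/k_0,\qquad\Sigma_*(b)=\min_\sigma\Sigma(\sigma,b).$$
Subscripts on $\ell$, $\Sigma$ and $Y$ denote partial derivatives. We derive a differential inequality for $\Sigma_*$ which is an equality for circles.

\begin{proof}[Proof of (i)]
The function $\Sigma$ is smooth for $b>1$, with
$$\Sigma_b=v,\quad\Sigma_\sigma=-\ell_\sigma,\quad\Sigma_{bb}=\frac1{\ell_{vv}},\quad\Sigma_{\sigma b}=-\frac{\ell_{\sigma v}}{\ell_{vv}},\quad\Sigma_{\sigma\sigma}=\frac{\ell_{\sigma v}^2}{\ell_{vv}}-\ell_{\sigma\sigma}.$$
So $\Sigma_*$ is locally semiconcave. It is twice differentiable almost everywhere, and the singular part of $\Sigma_*''$ is nonpositive.

Let $b$ be a point of twice differentiability, and let $\sigma$ be a minimizer for this $b$. At $(\sigma,v(\sigma))$ we have $\ell_\sigma=0$ and $\ell_v=b$. For every real $\lambda$, the function $b'\mapsto\Sigma(\sigma+\lambda(b'-b),b')$ touches $\Sigma_*$ from above at $b$. Hence $\Sigma_*'=v$. It follows that $L:=b\Sigma_*'-\Sigma_*$ equals $\ell$, and that
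\begin{equation}\label{touch}
\Sigma_*''\le\inf_{\lambda\in\R}\Big(\frac{(1-\lambda\ell_{\sigma v})^2}{\ell_{vv}}-\lambda^2\ell_{\sigma\sigma}\Big).
\end{equation}

Let $Y=\Im\gamma(\sigma+iv)$ and $\omega=Y/\ell$, and let $\perp$ denote the component orthogonal to $\omega$. For $i,j\in\{\sigma,v\}$,
\begin{equation}\label{hess}
\ell_{ij}=\omega\cdot Y_{ij}+\ell^{-1}Y_i^\perp\cdot Y_j^\perp .
\end{equation}
The map $Y$ is harmonic, and $\gamma'\cdot\gamma'=1$ gives $|Y_v|^2-|Y_\sigma|^2=1$. At our point $\omega\cdot Y_\sigma=0$ and $\omega\cdot Y_v=b$. Therefore
\begin{equation}\label{lap}
\ell\,(\ell_{\sigma\sigma}+\ell_{vv})=b^2-1+2|Y_v^\perp|^2 .
\end{equation}
If $\ell_{\sigma\sigma}>0$, the infimum in \eqref{touch} is negative. If $\ell_{\sigma\sigma}\le0$, take $\lambda=0$ and use \eqref{lap}. In both cases
\begin{equation}\label{ode}
\Sigma_*''\le\frac{L}{b^2-1},
\end{equation}
and equality requires $\ell_{\sigma\sigma}=\ell_{\sigma v}=0$ and $Y_v^\perp=0$.

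By semiconcavity, \eqref{ode} holds in the sense of distributions. Since $L'=b\Sigma_*''$, the function $L/\sqrt{b^2-1}$ is nonincreasing. As $b\to1$ it equals $1/\kappa(\sigma)+o(1)$, and $\kappa(\sigma)\to\kappa_{\max}$ at the minimizers. Hence
\begin{equation}\label{Lbound}
\Big(\frac{\Sigma_*}{b}\Big)'=\frac L{b^2}\le\frac{\sqrt{b^2-1}}{\kappa_{\max}\,b^2}\qquad\text{almost everywhere.}
\end{equation}
The function $S_{\rm loc}/k_0=(b\eta-\sinh\eta)/\kappa_{\max}$ satisfies \eqref{Lbound} with equality. Both functions vanish at $b=1$, and (i) follows by integration.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\Gamma$ be a plane curve, and suppose that $S_*=S_{\rm loc}$ at some $b_1>1$. Then equality holds in \eqref{Lbound}, and hence in \eqref{ode}, for almost every $b\in(1,b_1)$.

Let $s=\sigma+iv$ be the point associated with such a $b$. There $\ell^2=(b^2-1)/\kappa_{\max}^2$. We have $\gamma''=Y_{\sigma v}+iY_{\sigma\sigma}$. So \eqref{hess} and the conditions for equality give $\omega\cdot\gamma''(s)=-i(b^2-1)/\ell$.

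On the other hand, $\gamma''=\kappa\mathbf n$, and in the plane $(\omega\cdot\mathbf n)^2=1-(\omega\cdot\mathbf t)^2=1-b^2$. Comparing squares, we get $\kappa(s)^2=(b^2-1)/\ell^2=\kappa_{\max}^2$. Different values of $b$ give different points $s$, because $b=\ell_v$. The holomorphic function $\kappa^2$ is therefore constant, and $\Gamma$ is a circle.
\end{proof}

\begin{proof}[Proof of (iii)]
By \eqref{A4},
$$\ell(\sigma,v)=\frac{\sinh\kappa v}{\kappa}+\frac{Q}{90}\,v^5+O(v^7),\qquad Q=2\kappa^2\tau^2-\kappa'^2-3\kappa\kappa'' .$$
The function $\beta v-k_0\sinh(\kappa v)/\kappa$ attains its maximum $(\beta\eta-\mu)/\kappa$ at $v=\eta/\kappa$. Evaluating $\beta v-k_0\ell$ at $\eta/\kappa$ gives the lower bound in \eqref{Sexp}. Evaluating it at $v(\sigma)=\eta/\kappa+O(\eta^3)$ gives the upper bound. At a maximum of $\kappa$ we have $\kappa'=0$ and $\kappa''\le0$. So $Q>0$ there, unless $\tau=\kappa''=0$.
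\end{proof}

\section{Discussion}\label{S7}

We now look at what \eqref{main} says for particular curves.

\subsection{Theorem \ref{T1} for a circle}
Here $\ell=\sinh v$ and $v(\sigma)=\eta$, so that $\ell=\partial_v^2\ell=\mu/k_0$. For a ring of radius $R$ we obtain
\begin{equation}\label{ring}
\Im k=-\frac{\pi^{3/2}c_V^2+o(1)}{4\,\mu^{3/2}\sqrt R}\;e^{-2R(\beta\eta-\mu)} .
\end{equation}
Take the step profile $V=-\mathsf v^2\mathbf 1_\DD$ and put $\mathsf u^2=\mathsf v^2-\mu^2$. Then $c_V^2=\mathsf u^2/(\pi\mathsf v^2K_1(\mu)^2)$. The power lost per unit length is $2(k_0/\beta)|\Im k|$, which is asymptotic to
$$\frac{k_0}{\beta}\cdot\frac{\sqrt\pi\,\mathsf u^2}{2\,\mathsf v^2\mu^{3/2}K_1(\mu)^2\sqrt R}\;e^{-2R(\beta\eta-\mu)} .$$
This is the formula of \cite{Ma1}, where $k_0/\beta$ and $\beta\eta-\mu$ are replaced by their leading terms $1$ and $\mu^3/3\beta^2$ for small $\eta$.

\subsection{Plane curves}
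If the minima of $S$ are nondegenerate, Laplace's method in \eqref{main} gives $\Im k\sim-CR^{-1}e^{-2RS_*}$ with $C>0$. Half a power of $R$ is lost in comparison with \eqref{ring}, because only short arcs of the loop contribute. For every non-circular plane curve satisfying (G), Theorem \ref{T2}(ii) shows that the true width exceeds the prediction of the local rule by the factor $\exp(2R(S_{\rm loc}-S_*)+o(R))$. The correction to the action in \eqref{Sexp} is of order $k_0\eta^5$. This suggests why the rule works well for weakly guiding fibres of moderate size.

\subsection{Torsion}
The torsion enters \eqref{Sexp} through the term $-k_0\tau^2\eta^5/45\kappa^3$. At this order it always lowers the action. For a given curvature function, taking a weakly guiding fibre out of the plane therefore increases the radiation.

\subsection{What is not covered}
We have not determined the largest admissible $\eta_0$. Formula \eqref{main} needs $\gamma$ to extend up to the height $v(\sigma)$, so it cannot be stated for all $\eta$ and all analytic curves. We have not treated multi-mode fibres, curves with inflection points, or the full Maxwell system.

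\appendix
\section{Two Taylor expansions}

\subsection{The distance in tubular coordinates}
From the definition of $X$,
$$\rho^2=R^2r^2+2R\big(\gamma(s+t)-\gamma(s)\big)\cdot\big(E(s+t)y'-E(s)y\big)+\big(E(s+t)y'-E(s)y\big)^2 .$$
This identity is holomorphic in $s$ and $t$. For $t$ near $0$, the Frenet equations give
\begin{align*}
\big(\gamma(s+t)-\gamma(s)\big)\cdot\big(E(s+t)y'-E(s)y\big)&=-\tfrac12\kappa(s)t^2(y_1+y_1')+O(t^3),\\
\big(E(s+t)y'-E(s)y\big)^2&=|y-y'|^2+2\tau(s)t\,(y_1y_2'-y_2y_1')+O(t^2).
\end{align*}
The remainders are analytic and independent of $R$. Also $|y_1y_2'-y_2y_1'|\le|y-y'|$. By periodicity in $t$, it follows that on the region \eqref{region}
\begin{equation}\label{A1}
\rho^2=R^2r^2+|y-y'|^2+O\big(Rd^2+d\,|y-y'|\big).
\end{equation}
The error is $O(h)\,(Rd+|y-y'|)^2$. For real arguments with $h^{1/3}\le|t|\le\pi$, the same formulas show that $\rho-Rr$ and $R|t|/\rho$ stay bounded under any number of the derivatives $\partial_s$ and $t\partial_t$.

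Now let $z=Rt$ lie on a wedge $\{x\pm i\theta|x|\}$, with $|z|\le h^{-1/4}$. Since $R^2r^2=z^2+O(h^2z^4)$,
\begin{gather*}
\rho^2=\rho_0^2\Big(1+h\,\alpha+O\big(h^2(1+|z|)^2\big)\Big),\\
\alpha=\rho_0^{-2}\big(-\kappa z^2(y_1+y_1')+2\tau z\,(y_1y_2'-y_2y_1')\big)=O(1).
\end{gather*}
Moreover, $j=1-\frac12h\kappa(y_1+y_1')+O(h^2(1+|z|))$. Hence
\begin{equation}\label{A3}
j\,\frac{e^{ik\rho}}\rho=\frac{e^{ik\rho_0}}{\rho_0}\Big(1+h\,m_1+O\big(h^2(1+|z|)^3\big)\Big),\qquad m_1=\frac{(ik\rho_0-1)\alpha-\kappa(y_1+y_1')}2 .
\end{equation}
The function $m_1$ changes sign when $y_1$ and $y_1'$ both do.

\subsection{The function $\ell$}
We have $\Im\gamma(\sigma+iv)=v\gamma'-\frac16v^3\gamma'''+\frac1{120}v^5\gamma^{(5)}+O(v^7)$. The Frenet equations and the derivatives of $|\gamma'|^2=1$ give
$$\gamma'\cdot\gamma'''=-\kappa^2,\qquad|\gamma'''|^2=\kappa^4+\kappa'^2+\kappa^2\tau^2,\qquad\gamma'\cdot\gamma^{(5)}=|\gamma'''|^2-4(\kappa\kappa')' .$$
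Therefore
$$\ell^2=v^2+\tfrac13\kappa^2v^4+\Big(\tfrac2{45}|\gamma'''|^2-\tfrac1{15}(\kappa\kappa')'\Big)v^6+O(v^8).$$
Taking the square root, we obtain
\begin{equation}\label{A4}
\ell=v+\frac{\kappa^2}6v^3+\Big(\frac{\kappa^4}{120}+\frac{2\kappa^2\tau^2-\kappa'^2-3\kappa\kappa''}{90}\Big)v^5+O(v^7).
\end{equation}

\end{document}
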